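\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
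\DeclareMathOperator{\id}{id}

\title{An Elementary Approach to Holomorphic Realizations\\
for Banach--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Neeb's theorem that positive energy
representations of Banach--Lie groups with a bounded ground state
representation are holomorphically induced. We also prove the theorems
that accompany it: the classification of invariant holomorphic bundles,
the preservation of commutants, the criterion for holomorphic induction,
and the two results on semiboundedness. Arveson's spectral theory is
replaced by one contour shift in a Gaussian integral, and the theory of
analytic vectors and holomorphic kernels by the Cauchy estimates.
No topology on the space of smooth vectors is used.
\end{abstract}

\section*{Introduction}

Let $G$ be a Banach--Lie group with Lie algebra $\g$. A unitary
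representation $(\pi,\cH)$ of $G$ is \emph{bounded} if it is norm
continuous, and \emph{smooth} if the space $\cH^\infty$ of vectors with
smooth orbit map is dense. For smooth $\pi$ and $x\in\g$, write
$\pi(\exp tx)=e^{itA_x}$ with $A_x$ selfadjoint. Given $d\in\g$, we say
that $\pi$ has \emph{positive energy} if $A_d$ is bounded below.
If the operators $A_x$ have a common lower bound for all $x$ near $d$,
we write $d\in W_\pi$ and call $\pi$ \emph{semibounded}.

Suppose that $d$ is \emph{elliptic}, which means
$\sup_{t\in\R}\|e^{t\ad d}\|<\infty$, and that $0$ is isolated in
$\Spec(\ad d)$. Then $\g_\C=\fp^-\oplus\fh_\C\oplus\fp^+$, where $\fh$ is
the Lie algebra of the centralizer $H$ of $d$, and $M=G/H$ is a complex
manifold. Neeb's realization theorem \cite[Thm.~3.7]{Ne13} asserts that a
smooth positive energy representation is holomorphically induced from the
representation of $H$ on $\ol{(\cH^\infty)^{\fp^-}}$, provided the latter
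is bounded. It is the central one of six theorems in \cite{Ne13}, the
others being Theorems~1.6, 2.12, 2.17, 3.12 and 3.14 (we use the numbering
of the 2010 preprint). We prove all six, without using any result of that
paper.

Section~\ref{sec:1} classifies the invariant holomorphic structures on a
homogeneous bundle $G\times_HV$ (Theorem~\ref{thm:bundle}). The local frame
used there is Neeb's. We have only shortened the argument around it.

Section~\ref{sec:2} contains the commutant theorem
(Theorem~\ref{thm:comm}) and the criterion for holomorphic induction
(Theorem~\ref{thm:rec}). In \cite{Ne13} these are derived from
reproducing kernels on the dual bundle, a bundle of operators over
$M\times\ol M$, and the criterion for analytic vectors from \cite{Ne11}.
We observe instead that, if $p_V$ is the projection onto the fiber $V$,
then $g\mapsto p_V\pi(g)^{-1}$ is holomorphic \emph{in the operator norm}
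when written in a frame. Its adjoint is $g\mapsto\pi(g)|_V$, so $V$
consists of analytic vectors. Intertwiners are then extended by looking at
their graphs.

Section~\ref{sec:3} proves the realization theorem
(Theorem~\ref{thm:real}) and the results on semiboundedness
(Theorems~\ref{thm:semi} and~\ref{thm:pos}). The original proofs use the
smooth action of $G$ on the Fr\'echet space $\cH^\infty$ from \cite{Ne10},
together with an extension of Arveson's theory \cite{Ar74} to locally
convex spaces. All that is needed from this theory is that $\fp^+$ raises
the energy, and Lemma~\ref{lem:raise} shows this directly. We also work
with the orthogonal complement of $\dd\pi(\fp^+)\cH^\infty$, whose vectors
need not be known in advance to be smooth. As a result, the irreducible
case no longer depends on the commutant theorem.

Several of our steps have antecedents. The finite dimensional models are
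due to Tirao and Wolf \cite{TW70} for bundles and to S.~Kobayashi
\cite{Ko68} for irreducibility. The later treatments of holomorphic
induction in \cite[App.~B]{Ne12}, \cite[App.~C]{Ne14} and by Niestijl
\cite{Ni23} work with analytic positive definite functions. The last two
cover certain Fr\'echet--Lie groups, which we do not.
The combination of analyticity with the Poincar\'e--Birkhoff--Witt Theorem
in Lemma~\ref{lem:dense} is standard in this subject and occurs in the
proof of \cite[Thm.~3.14]{Ne13}. Neeb and Russo \cite{NR21} also obtain
commutants by extending unitaries. Lemma~\ref{lem:smooth} is known
(\cite[Prop.~3.4]{Ne13}, \cite[Thm.~2.3]{NSZ14}), and we include a direct
proof. The closest relative of Lemma~\ref{lem:raise} is the spectral
translation formula of Neeb, Salmasian and Zellner \cite[Thm.~3.1]{NSZ14},
which is proved by Arveson theory, as is the link with positive energy in
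\cite{Ni23}. Detecting spectra by analytic continuation is the classical
idea of Paley and Wiener; for one-parameter groups see \cite{CZ76}.

Two statements, Theorem~\ref{thm:comm} and Theorem~\ref{thm:semi}(iii),
assume that $M$ is connected. This is tacit in \cite{Ne13}, where it enters
through the identity theorem, and both statements are false without it
(Remark~\ref{rem:sharp}).

\medskip\noindent
\textbf{Notation:} Scalar products are linear in the first argument.
We write $\cH^\omega$ for the space of analytic vectors, $\cU(\cdot)$ for
enveloping algebras, and $G_0$ for the identity component. For a subspace
$\cK\subseteq\cH$, the closed span of $\pi(G)\cK$ is denoted $\cH_\cK$.
The derived representation $\dd\pi$ of $\g_\C$ on $\cH^\infty$ satisfies
$\la\dd\pi(y)v,w\ra=-\la v,\dd\pi(\ol y)w\ra$, and $y\mapsto\dd\pi(y)v$ is
bounded for each $v\in\cH^\infty$. We use freely the basic theory of
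Banach--Lie groups \cite{Bou89} and elementary spectral theory.

\section{Invariant holomorphic bundles}\label{sec:1}

Let $H\subseteq G$ be a Lie subgroup whose Lie algebra $\fh$ has a closed
complement $\fm$, and let $M=G/H$ with base point $m_0$. A function on an
open set $U\subseteq M$ is identified with its lift to the preimage
$G^U\subseteq G$. Put
$(L_xf)(g)=\frac{d}{dt}\big|_{0}f(g\exp tx)$ for $x\in\g$, and extend
complex linearly to $x\in\g_\C$.

Fix a closed $\Ad(H)$-invariant subalgebra $\fq\subseteq\g_\C$ with
\begin{equation}\label{eq:q}
\fq+\ol\fq=\g_\C,\qquad \fq\cap\ol\fq=\fh_\C .
\end{equation}
Translating the complex structure of $\g/\fh\cong\g_\C/\fq$ gives an
invariant almost complex structure on $M$. A smooth function $f$ with
values in a complex Banach space has complex linear differentials if and
only if $L_xf=0$ for all $x\in\fq$. Every invariant complex structure on
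$M$ arises from such a $\fq$ (\cite[Thm.~15]{Bel05}), so this is the
setting of \cite{Ne13}.

\begin{defn}
Let $\rho\colon H\to\GL(V)$ be a norm continuous representation on a
complex Banach space. An \emph{extension} of $\rho$ is a continuous
homomorphism $\beta\colon\fq\to B(V)$ of complex Lie algebras with
\[
\beta|_\fh=\dd\rho,\qquad
\beta(\Ad(h)x)=\rho(h)\beta(x)\rho(h)^{-1}\quad(h\in H,\ x\in\fq).
\]
A function $f$ on $G^U$ with values in $V$ or $B(V)$ is \emph{equivariant}
if $f(gh)=\rho(h)^{-1}f(g)$ for $h\in H$. The equivariant $V$-valued
functions are the sections of $\bV=G\times_HV$ over $U$. A \emph{frame} is
a smooth equivariant function $F\colon G^U\to\GL(V)$. Frames correspond to
the local trivializations $(gH,v)\mapsto[g,F(g)v]$. We call $F$ a
\emph{$\beta$-frame} if $L_xF=-\beta(x)F$ for $x\in\fq$.
\end{defn}

Every smooth equivariant function satisfies
\begin{equation}\label{eq:equiv}
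(L_xf)(gh)=\rho(h)^{-1}(L_{\Ad(h)x}f)(g).
\end{equation}

\begin{lem}\label{lem:frame}
The space $M$ has real analytic charts with complex linear differentials,
so it is a complex manifold. For every extension $\beta$, there is a real
analytic $\beta$-frame over a neighborhood of $m_0$.
\end{lem}

\begin{proof}
Let $\sigma\colon\g_\C/\fq\to\fm$ be the inverse of the quotient map. Then
$v\mapsto\frac12(\sigma(v)-i\sigma(iv))$ is a complex linear section, and
its range $\fr$ is a closed complement of $\fq$. Let $*$ be the
Baker--Campbell--Hausdorff product near $0\in\g_\C$. By the Inverse
Function Theorem, small $z\in\g_\C$ factor uniquely as $z=a(z)*b(z)$, where
$a(z)\in\fr$ and $b(z)\in\fq$ are small and holomorphic in $z$. For
$x\in\fq$ and small $t$ we have $a(z*tx)=a(z)$ and $b(z*tx)=b(z)*tx$.
For small $z\in\g$, put
\[
\zeta(\exp z)=a(z),\qquad F(\exp z)=e^{-\beta(b(z))}.
\]
If $f(\exp z)=\Theta(z)$ with $\Theta$ holomorphic, then
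$(L_xf)(\exp z)=\frac{d}{dt}\big|_0\Theta(z*tx)$ for all $x\in\g_\C$,
because this holds for real $x$ and both sides are complex linear. Since
$e^{-\beta(b*tx)}=e^{-t\beta(x)}e^{-\beta(b)}$, we obtain near $\1$
\begin{equation}\label{eq:frame}
L_x\zeta=0,\qquad L_xF=-\beta(x)F\qquad(x\in\fq).
\end{equation}

For $x\in\fh$, these differential equations say that $F$ is equivariant and
$\zeta$ is invariant under small elements of $H$. For a small ball
$B\subseteq\fm$, the map $(z,h)\mapsto\exp(z)h$ is an analytic
diffeomorphism of $B\times H$ onto an open set. Hence the germs of $F$ and
$\zeta$ at $\1$ extend to $\exp(B)H$ by equivariance and invariance,
respectively. By \eqref{eq:equiv}, the equations \eqref{eq:frame} persist.
Finally, $\dd\zeta(m_0)$ is the isomorphism $\g/\fh\to\fr$, so $\zeta$ is a
chart near $m_0$. Its $G$-translates form the required atlas.
\end{proof}

\begin{thm}\label{thm:bundle}
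For every extension $\beta$ of $\rho$, there is a unique holomorphic vector
bundle structure on $\bV$ whose local holomorphic sections are the smooth
equivariant solutions of $L_xf=-\beta(x)f$, $x\in\fq$. This defines a
bijection between the extensions of $\rho$ and the $G$-invariant
holomorphic bundle structures on $\bV$.
\end{thm}

\begin{proof}
For a frame $F$ and $x\in\fq$, consider the function
$\beta_F(x)=-(L_xF)F^{-1}$. For smooth equivariant $f$, the function
$F^{-1}f$ descends to $M$, and
\[
L_x(F^{-1}f)=F^{-1}\big(L_xf+\beta_F(x)f\big).
\]
Thus two frames $F,F'$ are holomorphically compatible if and only if
$\beta_F=\beta_{F'}$ on their overlap. A holomorphic structure is therefore
the same as a function $\beta$ on $G$ that is locally of the form
$\beta_F$. Its holomorphic sections are the solutions of
$L_xf=-\beta(x)f$, and they determine $\beta$ because a local one passes
through each point of $\bV$. Translating $F$ translates $\beta_F$, so the
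structure is $G$-invariant exactly when $\beta$ is constant.

By Lemma~\ref{lem:frame} and translation, every extension is locally of the
form $\beta_F$. Conversely, let $\beta=\beta_F$ be constant. It is
continuous and linear on $\fq$. Equivariance of $F$ gives
$\beta|_\fh=\dd\rho$, and \eqref{eq:equiv} gives the compatibility with
$\Ad(H)$. Finally,
$-\beta([x,y])F=[L_x,L_y]F=-[\beta(x),\beta(y)]F$.
\end{proof}

\section{Holomorphically induced representations}\label{sec:2}

Now let $\rho$ be a bounded unitary representation on a Hilbert space $V$,
with an extension $\beta$. The group $G$ acts on the space $\Gamma(\bV)$ of
holomorphic sections by $(g.f)(g')=f(g^{-1}g')$. If $V$ is a closed
subspace of a unitary representation $(\pi,\cH)$, we write $p_V$ for the
orthogonal projection onto it and put
\[
\Phi_V(w)(g)=p_V\pi(g)^{-1}w .
\]
The map $\Phi_V$ is $G$-equivariant with kernel $\cH_V^\perp$.

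\begin{defn}
A unitary representation $(\pi,\cH)$ is \emph{holomorphically induced from
$(\rho,\beta)$} if there is an equivariant linear injection
$\Psi\colon\cH\to\Gamma(\bV)$ for which $\ev\colon w\mapsto\Psi(w)(\1)$ is
continuous and $\ev\ev^*=\id_V$.
\end{defn}

In this case we identify $V$ with $\ev^*V\subseteq\cH$. Then $\ev=p_V$,
$\Psi=\Phi_V$, $\pi(h)|_V=\rho(h)$ for $h\in H$, and $\cH=\cH_V$.
All point evaluations have norm at most $1$, so this is the notion of
\cite[Def.~2.10]{Ne13}.

\subsection{Analyticity of the fiber}

\begin{lem}\label{lem:an}
Let $(\pi,\cH)$ be a unitary representation of $G$ containing $(\rho,V)$ as
an $H$-subrepresentation. Suppose that $\Phi_V(w)\in\Gamma(\bV)$ for all
$w$ in a dense subspace. Then this holds for all $w\in\cH$, we have
$V\subseteq\cH^\omega$, and
\begin{equation}\label{eq:adj}
\dd\pi(\ol x)|_V=-\beta(x)^*\qquad(x\in\fq).
\end{equation}
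\end{lem}

\begin{proof}
Put $E(g)=p_V\pi(g)^{-1}\in B(\cH,V)$, and let $F$ be the frame from
Lemma~\ref{lem:frame}. Then $e=F^{-1}E$ descends to a neighborhood of $m_0$
in $M$. In a chart centered at $m_0$, we have $\|e(z)\|\le C$ on some ball
$\|z\|<r$, and $e(\cdot)w$ is holomorphic for $w$ in a dense subspace.
By the Cauchy estimates, the $n$th Taylor term of $e(\cdot)w$ has norm at
most $C\|w\|(\|z\|/r)^n$. These terms therefore define continuous
homogeneous polynomials with values in $B(\cH,V)$, whose sum converges to
$e$ in the operator norm. So $e$ is holomorphic on the ball.

Near $\1$, it follows that $E=Fe$ is real analytic in the operator norm and
satisfies $L_xE=-\beta(x)E$ for $x\in\fq$. Since
$E(g_0g)=E(g)\pi(g_0)^{-1}$, both properties hold on all of $G$. Hence
$\Phi_V(\cH)\subseteq\Gamma(\bV)$, and $E(g)^*=\pi(g)|_V$ is analytic in
$g$. The adjoint of $(L_xE)(\1)=-\beta(x)p_V$ is \eqref{eq:adj}.
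\end{proof}

\begin{lem}\label{lem:dense}
Let $M$ be connected, and let $\cK\subseteq\cH^\omega$ be a subspace
invariant under $\pi(H)$ and $\dd\pi(\ol\fq)$. Then every vector $w$
orthogonal to $\cU(\fq)\cK$ is orthogonal to $\cH_\cK$.
\end{lem}

\begin{proof}
Since $\g_\C=\fq+\ol\fq$, reordering products gives
$\cU(\g_\C)=\cU(\fq)\cU(\ol\fq)$. Hence $w\perp\cU(\g_\C)\cK$.
For $v\in\cK$, the analytic function $g\mapsto\la\pi(g)v,w\ra$ thus has
zero Taylor series at $\1$, so it vanishes on $G_0$. As $G=G_0H$, we have
$\pi(G)\cK=\pi(G_0)\cK$.
\end{proof}

\subsection{Intertwiners and commutants}

Let $B_{H,\fq}(V)$ be the commutant of
$\rho(H)\cup\beta(\fq)\cup\beta(\fq)^*$.

\begin{thm}\label{thm:comm}
Let $M$ be connected.
\begin{itemize}
\item[\rm(a)] If $(\pi_j,\cH_j)$ is holomorphically induced from
$(\rho_j,\beta_j)$ on $V_j$, $j=1,2$, then every unitary
$T\colon V_1\to V_2$ intertwining these pairs extends uniquely to a unitary
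equivalence of $\pi_1$ with $\pi_2$.
\item[\rm(b)] If $(\pi,\cH)$ is holomorphically induced from
$(\rho,\beta)$, then restriction to $V$ is an isomorphism of von Neumann
algebras
\[
\{S\in\pi(G)'\colon Sp_V=p_VS\}\longrightarrow B_{H,\fq}(V).
\]
In particular, $\pi(G)'\cong B_{H,\fq}(V)$ if $V$ is invariant under
$\pi(G)'$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The graphs $\cK_\pm=\{(v,\pm Tv)\colon v\in V_1\}$ are orthogonal
subspaces of $\cH_1\oplus\cH_2$. By Lemma~\ref{lem:an}, they consist of
analytic vectors and are invariant under $H$ and $\ol\fq$. The
$\ol\fq$-invariance of $\cK_-$ gives $\cK_-\perp\cU(\fq)\cK_+$. So
$\cK_-\perp\cH_{\cK_+}$ by Lemma~\ref{lem:dense}, which means that
\[
\la\pi_1(g)v,w\ra=\la\pi_2(g)Tv,Tw\ra\qquad(g\in G,\ v,w\in V_1).
\]
Since $V_j$ generates $\cH_j$, the assignment
$\pi_1(g)v\mapsto\pi_2(g)Tv$ defines the unique extension.

(b) If $S\in\pi(G)'$ commutes with $p_V$, then $S|_V$ and $S^*|_V$ commute
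with $\rho(H)$ and, by \eqref{eq:adj}, with $\beta(\fq)^*$. Thus
restriction is a $*$-homomorphism into $B_{H,\fq}(V)$. It is injective
because $V$ generates $\cH$. By (a), its range contains all unitaries of
$B_{H,\fq}(V)$, and these span the algebra.
\end{proof}

If $V$ is invariant under $\pi(G)'$, it follows that $\pi$ and
$(\rho,\beta)$ share every property defined by the commutant, such as
irreducibility, multiplicity freeness, type and discrete decomposability.

\subsection{Recognizing induced representations}

\begin{thm}\label{thm:rec}
Let $(\pi,\cH)$ be a continuous unitary representation of $G$, and let
$V\subseteq\ol{\cH^\infty}$ be a closed $H$-invariant subspace on which the
representation $\rho$ of $H$ is bounded. Let $\beta\colon\fq\to B(V)$ be a
continuous linear map with
\begin{equation}\label{eq:R}
p_V\,\dd\pi(x)w=\beta(x)p_Vw\qquad(x\in\fq,\ w\in\cH^\infty).
\end{equation}
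Then $\beta$ is an extension of $\rho$, the map $\Phi_V$ takes $\cH$ into
$\Gamma(\bV)$ and realizes $\cH_V$ as the representation holomorphically
induced from $(\rho,\beta)$, and $V\subseteq\cH^\omega$.

Condition \eqref{eq:R} holds in particular if
$\dd\pi(\ol x)v=-\beta(x)^*v$ for all $x\in\fq$ and all $v$ in a subspace
$\mathcal D\subseteq V\cap\cH^\infty$ that is dense in $V$.
\end{thm}

The last sentence covers the hypotheses (A1), (A2) of
\cite[Thm.~2.17]{Ne13}, in whose proof \eqref{eq:R} is an intermediate
step.

\begin{proof}
The map $p_V\colon\cH^\infty\to V$ has dense range and intertwines
$(\pi|_H,\dd\pi|_\fq)$ with $(\rho,\beta)$. So $(\rho,\beta)$ inherits the
identities that define an extension. For $w\in\cH^\infty$, the function
$\Phi_V(w)$ is smooth and equivariant, and for $x\in\fq$
\[
(L_x\Phi_V(w))(g)=-p_V\dd\pi(x)\pi(g)^{-1}w=-\beta(x)\Phi_V(w)(g).
\]
Now apply Lemma~\ref{lem:an} to the subrepresentation $\ol{\cH^\infty}$.
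It contains $\cH_V=(\ker\Phi_V)^\perp$, and evaluation at $\1$ is $p_V$.
This proves the first part. The second follows from
$\la\dd\pi(x)w,v\ra=-\la w,\dd\pi(\ol x)v\ra=\la\beta(x)p_Vw,v\ra$ for
$v\in\mathcal D$.
\end{proof}

\section{Positive energy and semiboundedness}\label{sec:3}

In this section $d\in\g$ is elliptic, $0$ is isolated in $\Spec(\ad d)$,
$H=\{g\in G\colon\Ad(g)d=d\}$, and $(\pi,\cH)$ is a smooth unitary
representation. For $x\in\g$, let $D_x=-i\ad x$ on $\g_\C$, and let $P_x$
be the spectral measure of $A_x$. For $x=d$ we drop the index.

\subsection{The triangular decomposition}

Since the group $e^{itD}$ is bounded, $\Spec(D)$ is real. The Riesz
projections for its negative part, for $\{0\}$ and for its positive part
give
\[
\g_\C=\fp^-\oplus\fh_\C\oplus\fp^+,\qquad\fh=\ker(\ad d).
\]
To identify the middle summand, apply to the restriction of $e^{itD}$
Gelfand's theorem \cite{Ge41}: an operator $T$ with $\Spec(T)=\{1\}$ and
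$\sup_{n\in\mathbb Z}\|T^n\|<\infty$ is the identity. Fix $\delta>0$ with
$\Spec(D|_{\fp^+})\subseteq(\delta,\infty)$. By the spectral radius
formula,
\begin{equation}\label{eq:decay}
\|e^{-\tau D}|_{\fp^+}\|\le Ce^{-\delta\tau}\qquad(\tau\ge0).
\end{equation}
We have $\fp^-=\ol{\fp^+}$ because $\ol{Dy}=-D\ol y$. The space $\fp^+$
consists exactly of those $y$ with $e^{-\tau D}y\to0$ as $\tau\to+\infty$,
so it is a subalgebra. It is invariant under $\Ad(H)$ and $\ad\fh$, which
commute with $D$. Hence $\fq=\fh_\C+\fp^+$ is an $\Ad(H)$-invariant closed
subalgebra satisfying \eqref{eq:q}.

On $\fm=\g\cap(\fp^++\fp^-)$, the operator $\ad d$ is invertible. Therefore
\begin{equation}\label{eq:slice}
\fm\times\fh\to\g,\quad(z,x)\mapsto e^{\ad z}x
\quad\text{is a local diffeomorphism at }(0,d).
\end{equation}
In particular, for small $z\in\fm$ and $x\in\fh$, the product
$\exp z\exp x$ lies in $H$ only if $z=0$. So $H$ is a Lie subgroup with Lie
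algebra $\fh$, and the preceding sections apply. From now on, we extend
every bounded representation $\rho$ of $H$ by $\beta(\fp^+)=\{0\}$.

\subsection{Raising the energy}

The next lemma assumes neither that $x$ is elliptic nor that $A_x$ is
bounded below.

\begin{lem}\label{lem:raise}
Let $x\in\g$, $y\in\g_\C$ and $a,b\in\R$, and suppose that
$\|e^{-\tau D_x}y\|\le Ce^{-b\tau}$ for $\tau\ge0$. Then
\[
\dd\pi(y)\big(\cH^\infty\cap P_x([a,\infty))\cH\big)
\subseteq P_x([a+b,\infty))\cH .
\]
\end{lem}

\begin{proof}
Let $w\in\cH^\infty\cap P_x([a,\infty))\cH$. Put
$\xi=\dd\pi(y)w\in\cH^\infty$ and $\mu=\la P_x(\cdot)\xi,\xi\ra$, a
positive measure. Since $e^{itA_x}\xi=\dd\pi(e^{itD_x}y)e^{itA_x}w$, we
have
\[
\varphi(t):=\int_\R e^{it\lambda}\,d\mu(\lambda)
=-\big\la e^{itA_x}w,\ \dd\pi\big(\ol{e^{itD_x}y}\big)\xi\big\ra .
\]
The right hand side extends continuously to the closed upper half plane
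and holomorphically to its interior, with
\[
|\varphi(t+i\tau)|\le C_1e^{|t|\|D_x\|}e^{-(a+b)\tau}
\qquad(t\in\R,\ \tau\ge0).
\]
Fubini's Theorem, followed by a shift of the contour, now gives
\begin{align*}
\sqrt{2\pi}\int_\R e^{-\tau\lambda-\lambda^2/2}\,d\mu(\lambda)
&=\int_\R e^{-(t-i\tau)^2/2}\varphi(t)\,dt\\
&=\int_\R e^{-t^2/2}\varphi(t+i\tau)\,dt\ \le\ C_2e^{-(a+b)\tau}.
\end{align*}
Multiplying by $e^{(a+b)\tau}$ and letting $\tau\to\infty$ shows that
$\mu((-\infty,a+b))=0$.
\end{proof}

\begin{lem}\label{lem:smooth}
For $f\in C_c^\infty(\R)$, we have $f(A)\cH^\infty\subseteq\cH^\infty$.
\end{lem}

\begin{proof}
Write $f(A)=\int k(t)e^{itA}\,dt$ with a Schwartz function $k$. For
$w\in\cH^\infty$, the function $\omega(x)=\pi(\exp x)w$ is smooth on $\g$,
and
\[
\pi(\exp x)f(A)w=\int_\R k(t)\,e^{itA}\omega(e^{-t\ad d}x)\,dt .
\]
Given $n$, the derivatives of $\omega$ up to order $n+1$ are bounded on
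some ball about $0$. As $d$ is elliptic, on a smaller ball the
$x$-derivatives of the integrand up to that order are bounded by a multiple
of $|k(t)|$. So the orbit map of $f(A)w$ is $C^n$ near $\1$, and by
translation on all of $G$.
\end{proof}

Let $\cN$ be the closed span of $\dd\pi(\fp^+)\cH^\infty$. The space of
smooth vectors annihilated by $\fp^-$ is
$(\cH^\infty)^{\fp^-}=\cN^\perp\cap\cH^\infty$.

\begin{prop}\label{prop:ground}
\begin{itemize}
\item[\rm(a)] Let $\cK\subseteq\cN^\perp$ be a closed $H$-invariant
subspace on which the representation of $H$ is bounded. Then
$\cK\subseteq\cH^\omega\cap(\cH^\infty)^{\fp^-}$, and $\cH_\cK$ is
holomorphically induced from $\cK$. If in addition $M$ is connected and
$\cH_\cK=\cH$, then $\cU(\fp^+)\cK$ is dense and
$\cK=(\cH^\infty)^{\fp^-}$.
\item[\rm(b)] Let $\cH\ne\{0\}$ and $s=\inf\Spec(A)>-\infty$. For
$0<\varepsilon\le\delta$, the space
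$\cK_\varepsilon=P([s,s+\varepsilon))\cH$ lies in $\cN^\perp$ and contains
a non-zero smooth vector.
\end{itemize}
\end{prop}

\begin{proof}
(a) Condition \eqref{eq:R} holds for $x\in\fh_\C$ because $p_\cK$ commutes
with $\pi(H)$, and for $x\in\fp^+$ because $\cK\perp\cN$. So
Theorem~\ref{thm:rec} gives the first assertion. Under the additional
hypotheses, $\cU(\fq)\cK=\cU(\fp^+)\cK$ is dense by Lemma~\ref{lem:dense}.
It is contained in $\cK+\cN$, which forces $\cK=\cN^\perp$.

(b) Lemma~\ref{lem:raise} and \eqref{eq:decay} give
$\cN\subseteq P([s+\delta,\infty))\cH$. Choose
$f\in C_c^\infty((s-\varepsilon,s+\varepsilon))$ with $f(s)\ne0$. Then
$f(A)\ne0$, so $f(A)\cH^\infty$ is a non-zero subspace of
$\cK_\varepsilon$. It consists of smooth vectors by
Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{The realization theorems}

We put $V=\ol{(\cH^\infty)^{\fp^-}}$. This is an $H$-invariant subspace of
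$\cN^\perp$, and it is also invariant under $\pi(G)'$. Note that
subrepresentations inherit smoothness and lower bounds for the $A_x$.

\begin{thm}\label{thm:real}
If $\pi$ has positive energy, then $\cH=\cH_V$. If moreover the
representation $\rho$ of $H$ on $V$ is bounded, then $\pi$ is
holomorphically induced from $\rho$, and $V\subseteq\cH^\omega$.
\end{thm}

\begin{proof}
If the subrepresentation $\cH_V^\perp$ were non-zero, then by
Proposition~\ref{prop:ground}(b) it would contain a non-zero smooth vector
annihilated by $\fp^-$. Such a vector lies in $V$, which is absurd. Now
apply Proposition~\ref{prop:ground}(a) to $\cK=V$.
\end{proof}

\begin{thm}\label{thm:semi}
Let $\pi$ be semibounded with $d\in W_\pi$.
\begin{itemize}
\item[\rm(i)] The restriction $\pi|_H$ is semibounded. For every bounded
Borel set $B\subseteq\R$, the representation of $H$ on $P(B)\cH$ is
bounded.
\item[\rm(ii)] The representation $\pi$ is a direct sum of
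subrepresentations $\cH_j$, each holomorphically induced from a bounded
representation of $H$ on a closed subspace
$V_j\subseteq(\cH_j^\infty)^{\fp^-}$.
\item[\rm(iii)] If $M$ is connected, $\pi$ is irreducible and
$s=\inf\Spec(A)$, then $V=P(\{s\})\cH$. The representation of $H$ on this
space is bounded, and $\pi$ is holomorphically induced from it.
\end{itemize}
\end{thm}

\begin{proof}
(i) Choose $c,r>0$ with $A_{d+x}\ge-c$ for $\|x\|\le r$. Since $d\in\fh$,
the first assertion is clear. The space $\cK=P(B)\cH$ is $H$-invariant, and
$b:=\|A|_\cK\|$ is finite. For $x\in\fh$ with $\|x\|\le r$, we have
$A_{d\pm x}=A\pm A_x$ on $\cK$, and hence $\|A_x|_\cK\|\le b+c$. Thus
$\|\pi(\exp x)|_\cK-\id_\cK\|\le(b+c)\|x\|/r$ for $x\in\fh$, which is norm
continuity.

(ii) If $\cH\neq\{0\}$, then (i) and Proposition~\ref{prop:ground} show
that $\cK_\delta$ generates a non-zero subrepresentation of the required
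kind. The same applies to every non-zero subrepresentation, so a maximal
orthogonal family of such subspaces exhausts $\cH$.

(iii) For $0<\varepsilon\le\delta$, the non-zero space $\cK_\varepsilon$
generates $\cH$. By (i) and Proposition~\ref{prop:ground}, $\pi$ is
holomorphically induced from $\cK_\varepsilon$, and $\cK_\varepsilon=V$.
Hence $V=\bigcap_\varepsilon\cK_\varepsilon=P(\{s\})\cH$.
\end{proof}

\begin{thm}\label{thm:pos}
Suppose that the representation $\rho$ of $H$ on $V$ is bounded. Then $\pi$
has positive energy if and only if it is semibounded with $d\in W_\pi$.
\end{thm}

\begin{proof}
One implication is trivial, so assume positive energy. Passing to $G_0$
changes neither $V$ nor the $A_x$, so we may assume that $G$ is connected.
By Theorem~\ref{thm:real} and Proposition~\ref{prop:ground}(a),
$V\subseteq\cH^\infty$ and $\cU(\fp^+)V$ is dense.

For $x\in\fh$ close to $d$, the spectrum of $D_x|_{\fp^+}$ still lies in
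the open right half plane, so $e^{-\tau D_x}|_{\fp^+}$ is bounded for
$\tau\ge0$. By Lemma~\ref{lem:raise} with $b=0$, the space
\[
\cH^\infty\cap P_x([-\|\dd\rho(x)\|,\infty))\cH
\]
is invariant under $\fp^+$. It contains $V$ and is therefore dense. Thus
$A_x\ge-\|\dd\rho(x)\|$, and this bound is uniform for $x$ near $d$.
By \eqref{eq:slice}, every element of $\g$ near $d$ is $\Ad(G)$-conjugate
to such an $x$, and conjugate elements have unitarily equivalent
generators. Hence $d\in W_\pi$.
\end{proof}

\begin{rem}\label{rem:sharp}
(a) Let $G=\mathrm O(2)$ act on $\cH=\C^2$, and let $d\ne0$. Then
$H=\mathrm{SO}(2)$, $\fp^\pm=\{0\}$ and $V=\cH$. The representation $\pi$
is irreducible and holomorphically induced from $V$, but $\rho$ is
reducible and $A$ has two eigenvalues. So Theorem~\ref{thm:comm} and
Theorem~\ref{thm:semi}(iii) do require $M$ to be connected.

(b) It is left open in \cite{Ne13} whether the fiber of a holomorphically
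induced representation is always invariant under $\pi(G)'$. It is not.
Let $G=\mathrm{SU}(2)$ and $d\ne0$, and let $v\in\C^2$ span the kernel of
$\fp^-$. By Theorem~\ref{thm:rec}, $\C^2\oplus\C^2$ is holomorphically
induced from its $\ol\fq$-invariant subspace $\C^2\oplus\C v$, with
$\beta$ given by \eqref{eq:adj}. The exchange of the two summands does not
preserve this subspace.

(c) Elements of $\fh$ near $d$ need not be elliptic. In the Lie algebra
$\C\rtimes\C$ of the complex affine group, with $d=(0,i)$, the elements
$x=(0,i+\varepsilon)$, $\varepsilon>0$, generate groups $e^{t\ad x}$ of
exponential growth. The spectral calculus for equicontinuous or
polynomially bounded groups does not cover these elements, whereas
Lemma~\ref{lem:raise} does. This is used in the proof of
Theorem~\ref{thm:pos}.
\end{rem}

\end{document}
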